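\documentclass[reqno,10pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\newtheorem{propos}[thm]{Proposition}
\numberwithin{equation}{section}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\Z{{\mathbb Z}}
\def\fK{{\cal K}}
\def\fL{{\cal L}}
\def\ep{\varepsilon}
\def\QED{\hfill$\square$\vskip 3mm}

\begin{document}

\title{\Large THE RIGHT-MOST FOREST AND THE UNIQUENESS\\ OF THE INFINITE ORIENTED CLUSTER\\ WITHOUT PLANARITY}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study supercritical oriented percolation on $\Z^d\times\Z$, where an edge with spatial step $x$ is open with probability $p_x$. In the planar model, Wu and Zhang proved that the right-most infinite paths form a one-ended tree $G$, and that any two infinite clusters differ in finitely many vertices. For every symmetric kernel with a moment of some positive order, we show that each component of $G$ has one end, and that $G$ is connected if and only if the random walk with weights $p_x$ is recurrent. We prove uniqueness up to finite sets for $d=1$ whenever the first moment is finite. If $p_x$ is of order $|x|^{-s}$, then in every dimension uniqueness holds for $2d\le s<2d+1$ and fails for $d<s<2d$. Thus, for $d=1$, both theorems of Wu and Zhang hold exactly when $s\ge2$.
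\end{abstract}

\section{Introduction and statement of the results.}

For $x\in\Z^d$, let $|x|$ be the supremum norm, and let $B_r=\{x:|x|\le r\}$. By a {\em kernel} we mean numbers $p_x\in[0,1)$, $x\in\Z^d$, that are invariant under permutations and sign changes of the coordinates, whose support generates $\Z^d$, and that satisfy
\begin{equation}\label{mom}
\sum_x|x|^{\ep}p_x<\infty\quad\mbox{for some }\ep>0.
\end{equation}
Let $\fL$ be the subgroup of $\Z^{d+1}$ generated by the vectors $(x,1)$ with $p_x>0$, and let $\Lambda=\{x:(x,0)\in\fL\}$. The vertex $(x,n)$ has {\em position} $x$ and {\em level} $n$, and $o=(0,0)$. When $p_x>0$, there is an oriented edge from $u$ to $u+(x,1)$, with {\em step} $x$ and {\em length} $|x|$. It is open with probability $p_x$, independently of the other edges. Almost surely, each vertex meets finitely many open edges.

Write $u\to v$ if an open oriented path leads from $u$ to $v$, and put
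$$C_u=\{v:u\to v\},\qquad C_A=\bigcup_{u\in A}C_u,\qquad \fK=\{u\in\fL:|C_u|=\infty\}.$$
We assume throughout that $\theta=\P(o\in\fK)>0$. In the {\em nearest-neighbor model}, $p_x=p$ for $x=\pm e_1,\dots,\pm e_d$ and $p_x=0$ otherwise. Its case $d=1$ is the {\em planar model}, whose critical point we denote by $\vec p_c$.

Fix any total order on $\Z^d$, for instance the lexicographic one. For $u\in\fK$, take the open edge from $u$ into $\fK$ that has the largest step. Its head $M(u)$ is the {\em mother} of $u$, and $u$ is a {\em daughter} of $M(u)$. These edges form a forest $G$ on $\fK$. In the planar model, $u,M(u),M^2(u),\dots$ is the right-most infinite open path from $u$, so $G$ is the graph of Wu and Zhang \cite{WZ}, whose terminology we keep. The vertices $M^n(u)$ are the {\em ancestors} of $u$. The {\em branch} of $u$ consists of the vertices having $u$ as an ancestor. Of two sisters, the {\em older} is the one with the larger step to the mother.

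Wu and Zhang proved that in the planar model $G$ is connected and has properties (ii) and (iii) below. Their proof uses the fact that paths cannot cross without meeting. Our first result decides what is true for every kernel. We call a kernel {\em recurrent} if the random walk on $\Z^d$ with step distribution $p_x/\sum_yp_y$ is recurrent.

\begin{thm}\label{tree} For every $d\ge1$ and every kernel with $\theta>0$, almost surely,
\begin{description}
\item[\hskip 8mm{\it (i)}] $G$ is connected if the kernel is recurrent, and has infinitely many components otherwise,
\item[\hskip 8mm{\it (ii)}] every branch of $G$ is finite, and
\item[\hskip 8mm{\it (iii)}] for every $u\in\fK$, some ancestor of $u$ has a younger sister.
\end{description}
\end{thm}

With Lemma 2.2 of Ferrari, Landim and Thorisson \cite{FLT} on succession lines, this gives the following.

\begin{corol} Each component of $G$ has one topological end, and the preorder traversal puts it in bijection with $\Z$. In the supercritical nearest-neighbor model, $G$ is a single tree if and only if $d\le2$.
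\end{corol}

For the planar model, Sarkar and Sun \cite{SS} proved that $G$ rescales to the Brownian web. We use their observation that two explorations are independent until they intersect, together with the break points of Kuczek \cite{K}. Paths that choose their steps in a random order, in finite-range models, were studied by Birkner, \v Cern\'y, Depperschmidt and Gantert \cite{BCDG}, whose joint regeneration times we adapt. For $d=1$, Birkner, Gantert and Steiber \cite{BGS} proved that those paths coalesce and converge to the Brownian web. The distinction between $d\le2$ and $d\ge3$ for ancestral lines of finite range goes back to Neuhauser \cite{N}; see also \cite{St}. Theorem~\ref{tree} gives an exact criterion for unbounded range as well, where distant paths interact through long edges.

We turn to uniqueness. Following \cite{WZ}, write $C_u\asymp C_v$ if the two clusters differ in finitely many vertices. We say that {\em the infinite cluster is unique} if, almost surely, $C_u\asymp C_v$ for all $u,v\in\fK$. Wu and Zhang deduced uniqueness in the planar model from the coalescence of the two boundaries of a cluster. Swart \cite[Lemma 4.5]{Sw} has a related coupling for nearest-neighbor contact processes on $\Z$. For finite range on $\Z$, the closest work we know is the regeneration of the edge by Mountford and Sweet \cite{MS}. In higher dimensions, Grimmett and Hiemer \cite{GH} proved the weaker statement that two infinite clusters share a point of $\fK$. We replace planarity by a volume count.

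\begin{thm}\label{first} If $d=1$ and $\sum_x|x|p_x<\infty$, then the infinite cluster is unique.
\end{thm}

The first moment cannot be replaced by any smaller one. To locate the threshold, consider kernels for which there are $s>d$ and $c,C\in(0,\infty)$ with
\begin{equation}\label{power}
c|x|^{-s}\le p_x\le C|x|^{-s}\quad\mbox{for all large }|x|.
\end{equation}

\begin{thm}\label{sharp} Let $d\ge1$, and assume \eqref{power}.
\begin{description}
\item[\hskip 8mm{\it (i)}] If $2d\le s<2d+1$, then the infinite cluster is unique.
\item[\hskip 8mm{\it (ii)}] If $d<s<2d$, then almost surely the infinite clusters fall into infinitely many classes under $\asymp$.
\end{description}
\end{thm}

For $d=1$, a kernel satisfying \eqref{power} is recurrent exactly when $s\ge2$. So the three theorems give a complete classification.

\begin{corol} Let $d=1$, and assume \eqref{power}. Then the following are equivalent: $G$ is a single tree; the infinite cluster is unique; $s\ge2$.
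\end{corol}

For $d\ge2$, the two properties separate. If $d\ge3$ and $2d\le s<2d+1$, the cluster is unique although $G$ is disconnected. In the nearest-neighbor model with $d\ge2$ and $p>\vec p_c$, uniqueness fails, although $G$ is connected for $d=2$. Indeed, $o$ may then percolate using the steps $e_1,e_2$ alone, and such a path never enters $C_{(0,2)}$. We do not settle uniqueness in this model for $p\le\vec p_c$, nor under \eqref{power} for $d\ge2$ and $s\ge2d+1$.

The values $2d$ and $2d+1$ also separate the growth regimes of long-range first-passage percolation, found by Chatterjee and Dey \cite{CD}. Our growth estimates adapt ideas from that paper and from work on distances in long-range percolation \cite{Be,Bi,BL,T}. All of these estimates are proved below. The case $s=2d$ requires bounds on the second-order term in the logarithm of the volume.

\section{Exponential estimates, break points and a random walk.}

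Positive constants $c,C$ may change from line to line. Let $\xi^A_n$ be the part of $C_A$ on level $n$, let $\xi_n=\xi_n^{\{o\}}$, and let $H(\ell)=\sum_{|x|>\ell}p_x$.

Our first proposition follows from the renormalization of Bezuidenhout and Grimmett \cite{BG}. A version for long-range contact processes is in \cite{BN}. We give the argument, since we need it under \eqref{mom} alone.

\begin{propos}\label{exp} The following hold in the model and, for all large $R$, in the model restricted to edges of length at most $R$. For all finite sets $A$ on level $0$ and all $n\ge1$,
\begin{align}
\P(0<|\xi^A_n|<cn^d)&\le Ce^{-cn},\label{e1}\\
\P(|C_A|<\infty)&\le Ce^{-c|A|},\label{e2}\\
\P(\xi_n^A\ne\emptyset,\ |C_A|<\infty)&\le Ce^{-cn}.\label{e3}
\end{align}
\end{propos}

{\bf Proof.} {\em Step 1: a finite-size criterion.} Fix $\eta\in(0,1/4)$. By the ergodic theorem, we can choose $I=(\Lambda\cap B_r)\times\{0\}$ with $\P(|C_I|<\infty)<\eta$. Call $z+I$ the {\em seed} centered at $z$, and say that it is reached if all its vertices are. There are integers $h\ge h_0\ge2$ for which each of the following has probability bounded below, using paths within distance $h$ of $z$:
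\begin{itemize}
\item from $z$, the seed centered at $z+(0,h_0)$ is reached;
\item from $z$ with position outside a box $B_L$, a seed is reached by paths that stay outside $B_L$.
\end{itemize}
For the second, first repeat a step pointing away from the box. Attempts from vertices more than $2h$ apart are independent. So there is $k$ such that, from any $k$ vertices, some attempt succeeds with probability at least $1-\eta$.

By L\'evy's zero-one law, $|\xi^I_n|\to\infty$ when $C_I$ is infinite. Choose $t_0$ with $\P(|\xi_n^I|<k)\le2\eta$ for $n\ge t_0$. Let $\zeta_n$ be the set reached on level $n$ from $I$ by paths inside $B_L\times\Z$. Let $T=T(L)$ be the first $n\ge t_0$ with $\P(|\zeta_n|<k)>\sqrt\eta$. Then $T<\infty$ because $\zeta$ dies out, and $T\to\infty$ as $L\to\infty$. Put
$$W=\sum_{n<T}\ \sum_{(x,n)\in\zeta_n}\ \sum_{y\notin B_L}p_{y-x},$$
and let ${\cal F}_L$ be generated by the edges inside $B_L\times[0,T]$. On $\{|\zeta_T|<k,\ W\le w\}$, we have $\P(|C_I|<\infty\mid{\cal F}_L)\ge c(k,w)$. This conditional probability tends in $L^1$ to the indicator of $\{|C_I|<\infty\}$. Hence, for fixed $w$ and large $L$,
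$$\P(|\zeta_T|<k,\ W\le w)\le\eta.$$

By \eqref{mom}, there are $a<1$ and arbitrarily large $L$ with $H(4L)\le aH(2L)$. For such $L$, the positions $y\in B_{5L}$ contribute at least a fixed fraction of $W$. Let $N$ count the vertices of $(B_{5L}\setminus B_L)\times[1,T]$ that are heads of open edges from $\bigcup_{n<T}\zeta_n$. Given ${\cal F}_L$, it is a sum of independent indicators with total mean at least $cW$. Taking $w$ and then $L$ large, we get $\P(|\zeta_T|<k,\ N<k)\le2\eta$. The FKG inequality and the choice of $T$ give $\P(N<k)\le2\sqrt\eta$.

Now build seeds from these $N$ vertices, and from $\zeta_n$ for $t_0\le n<T$. By symmetry and the FKG inequality (the square root trick), each of the following has probability at least $1-\eta'$, where $\eta'\to0$ as $\eta\to0$:
\begin{description}
\item[\hskip 8mm{\it (a)}] for a given $n\in[T/3,T]$, a seed centered in $[0,L]^d\times\{n\}$ is reached;
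\item[\hskip 8mm{\it (b)}] a seed centered in $(L,6L]\times[0,6L]^{d-1}\times[1,2T]$ is reached.
\end{description}
Here the paths start in $I$ and stay in $B_{6L}\times\Z$. The same holds for all symmetric images of these events. Any $R\ge12L$ will do.

{\em Step 2: comparison.} Start from a seed centered in $B_{6L}\times\{0\}$. Apply (b) at most $20$ times, always taking an earliest seed and steering the other coordinates towards $0$, until the center has position in $20Le_1+B_{6L}$. Then apply (a) at most $41$ times, steering towards $20Le_1$, to arrive exactly on level $41T$. By the Markov property, with probability at least $1-122d\eta'$ we reach seeds centered in all the sets $(\pm20Le_i+B_{6L})\times\{41T\}$, by paths inside $B_{32L}\times\Z$.

Call $(i,j)\in\Z^d\times\Z$ occupied if a seed centered in $(20Li+B_{6L})\times\{41Tj\}$ is reached, and repeat the construction from one such seed. Given the past, constructions at $i$ and $i'$ use disjoint edges when $|i-i'|\ge4$. By \cite{LSS}, a field with fixed range of dependence and density close to $1$ dominates an independent field of density close to $1$. So, for small $\eta$, we can couple level by level so that the occupied sites contain a nearest-neighbor model with parameter greater than $\vec p_c$.

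{\em Step 3: the estimates.} On each line parallel to an axis, the comparison process contains a supercritical planar model. For that model, \eqref{e2} and \eqref{e3} hold, and its extreme points at time $j$, if it is alive, are beyond $\pm cj$ except with probability $Ce^{-cj}$; see \cite[Sections 10--12]{D}. Between these points it agrees with the process started from all sites. By duality, the latter misses $m$ given sites with probability at most $Ce^{-cm}$. A union bound gives \eqref{e1} for the planar model.

Suppose that the planar process in direction $e_1$ survives. Divide $j$ steps into $d$ nearly equal periods. In period $l\ge2$, run a planar process in direction $e_l$ from each site found so far. These processes live on distinct lines and are independent. Except with probability $Ce^{-cj}$, we obtain $cj^d$ occupied sites. During the last step, a vertex lies on the paths to boundedly many of these sites. So the intermediate levels also contain $cj^d$ vertices of the cluster.

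To prove \eqref{e1}, try to build a seed from a vertex of $A$, and run the planar process in direction $e_1$. If this fails, restart from a vertex of $C_A$ on the level of failure, if there is one. Each try succeeds with probability at least $c$, and failures have durations with exponential tails. So, except with probability $Ce^{-cn}$, by level $n/2$ either $C_A$ has died or a successful try has begun. This gives \eqref{e1}.

For \eqref{e2}, select at least $|A|/(40L)^d$ vertices of $A$ whose positions are congruent modulo $40L$. They build seeds independently, and we apply the planar version of \eqref{e2} on each line parallel to $e_1$. Finally, \eqref{e1} and \eqref{e2} imply \eqref{e3}. \QED

Now let $a$ be a vertex on level $0$. Compare open paths from $a$ of equal duration lexicographically by their steps. List the vertices of $C_a$ on level $n$ as $w_{n,1},w_{n,2},\dots$, in decreasing order of the largest path reaching them. The list depends only on the edges below level $n$. Call $w_{n,1}$ the {\em leader}. If $a\in\fK$, let $N_n$ be the least $i$ with $w_{n,i}\in\fK$. Then $M^n(a)=w_{n,N_n}$. Put
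$$E_a=\{w_{n,i}:n\ge0,\ i\le N_n\}.$$
Consider the depth-first search from $a$ that tries larger steps first and stops on reaching level $n$. It determines the leaders up to level $n$. If $a\in\fK$, it examines only edges leaving vertices of $E_a$ below level $n$, and the examined vertices increase to $E_a$ as $n\to\infty$.

Take two independent configurations, start at $o$ in both, and use primes for the second. Let $S$ be the event that both clusters are infinite, and let $\bar\P=\P(\cdot\mid S)$. We make {\em trials}, the first on level $1$. A trial succeeds if both leaders on its level have infinite clusters. Otherwise, the next trial is made on the first level that one of these two clusters fails to reach. Let $\sigma$ be the level of the successful trial, which is finite on $S$.

The event $\{\sigma=n\}$ is the intersection of an event determined below level $n$ with the event that both leaders on level $n$ have infinite clusters. On it, $E_o$ consists of the set examined by the search up to level $n$, followed by $E_{w_{n,1}}$. Iterating therefore cuts $(E_o,E_o')$ into blocks that are i.i.d.\ under $\bar\P$, up to translation.

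Let $\mu$ be the law of the difference $Y\in\Lambda$ between the positions of the leaders on level $\sigma$. It is symmetric. For $y\in\Lambda$, put
$$\chi(y)=\bar\P\big(E_o+(y,0)\mbox{ and }E_o'\mbox{ intersect below level }\sigma\big).$$
Recall from \cite[Chapters III and VII]{Sp} that an irreducible, symmetric, recurrent walk with step law $\mu$ has a potential kernel $\varrho\ge0$. It is even and subadditive, and $\sum_y\mu(y)\varrho(y)=1$. From any starting point, the mean number of visits to $y$ before hitting $0$ is at most $2\varrho(y)$.

\begin{propos}\label{walk} The $\mu$-walk is irreducible on $\Lambda$, and it is recurrent if and only if the kernel is. Moreover $\sum_y\chi(y)<\infty$, and in the recurrent case $\sum_y\varrho(y)\chi(y)<\infty$.
\end{propos}

{\bf Proof.} Let $\Phi=\sum_{n<\sigma}N_nN_n'\ge\sigma$. For $g\ge0$, let $\Sigma_g$ be the sum of $g$ over the steps of all open edges leaving vertices of $E_o$ below level $\sigma$. We claim that
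\begin{equation}\label{mecke}
\bar\E\Phi<\infty\quad\mbox{and}\quad\bar\E(\Phi\,\Sigma_g)\le C\sum_xp_xg(x).
\end{equation}
Fix $m,i,x$. Let $\P^*$ be obtained from $\P$ by forcing open the edge with step $x$ from $w_{m,i}$, if that vertex exists. Uniformly in $m,i,x$,
\begin{equation}\label{star}
\P^*(S,\ N_n>k)\le Ce^{-ck},\qquad \P^*(S,\ \sigma>n)\le Ce^{-cn}.
\end{equation}
The first event requires $w_{n,1},\dots,w_{n,k}\notin\fK$. For $n>m$, apply \eqref{e2}. For $n\le m$, the forced edge does not change these vertices and can only enlarge $\fK$, so \eqref{e2} applies again. The same bound holds for $N_n'$.

The second event requires the trial running at level $n$ to fail. Under $\P$, this has probability at most $Ce^{-cn}$, since each trial succeeds with probability $\theta^2$ and failures have exponential tails by \eqref{e3}. For $n\le m$, the forced edge can only help that trial. The bound for $n=m$ then covers $n\le2m+2$. For larger $n$, condition on the edges below level $m+1$, and apply \eqref{e3} to the running trial and to the later ones. This proves \eqref{star}.

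By \eqref{star} and the inequalities of Minkowski and H\"older, $\E^*(\Phi^3;S)\le C$, and likewise under $\P$. Another use of H\"older's inequality gives
$$\E(\Phi\,\Sigma_g;S)=\sum_{m,i,x}p_xg(x)\,\E^*(\Phi;\ S,\ \sigma>m,\ N_m\ge i)\le C\sum_{m,i,x}p_xg(x)e^{-c(m+i)},$$
which is \eqref{mecke}.

By considering the event that $o$ has exactly one open outgoing edge in each configuration, we see that
\begin{equation}\label{lower}
\mu(y)\ge c\sum_{x-x'=y}p_xp_{x'}.
\end{equation}
This gives irreducibility. Let $\psi(t)=\sum_xp_x(1-\cos t\cdot x)$. By \eqref{lower}, $1-\hat\mu(t)\ge c\psi(t)$ near $t=0$. Conversely, $Y$ is a signed sum of $2\sigma$ steps, and $1-\cos(\sum_{l\le k}\alpha_l)\le k\sum_{l\le k}(1-\cos\alpha_l)$. So \eqref{mecke} gives $1-\hat\mu(t)\le C\psi(t)$. By the Chung--Fuchs criterion, a symmetric walk with characteristic function $\phi$ is recurrent exactly when $1/(1-\phi)$ is not integrable near $0$. The two recurrence properties are thus equivalent.

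Clearly $\sum_y\chi(y)\le\bar\E\Phi$. In the recurrent case, fix $x_0$ with $p_{x_0}>0$, and take $g(x)=\varrho(x-x_0)$ on the support of the kernel. Then $\sum_xp_xg(x)<\infty$ by \eqref{lower}. Each vertex of $E_o$ is reached from $o$ within $E_o$. So subadditivity gives $\varrho(w-w')\le\Sigma_g+\Sigma_g'$ for $w\in E_o$ and $w'\in E_o'$ on a common level below $\sigma$. Hence $\sum_y\varrho(y)\chi(y)\le2\bar\E(\Phi\,\Sigma_g)<\infty$. \QED

\section{Proof of Theorem~\ref{tree}.}

We use the following observation from \cite{SS}. Prescribe the outcomes of several searches up to level $n$, in such a way that they examine disjoint sets of vertices. These outcomes concern disjoint sets of edges. So their joint probability is the same in one configuration as in independent configurations.

\vskip2mm
{\it Proof of Theorem~\ref{tree} (i).} Suppose that the kernel is recurrent. Choose a finite set $F\subset\Lambda$ containing $0$ with $\sum_{y\notin F}2\varrho(y)\chi(y)\le1/2$. Start from any $a,b$ on level $0$ in independent configurations, and condition both clusters to be infinite. At the ends of the blocks, the difference of the leaders performs a $\mu$-walk, and therefore hits $F$. By the choice of $F$, the probability that $E_a$ and $E_b'$ intersect in an earlier block is at most $1/2$.

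By the observation, in a single configuration the two leaders differ by an element of $F$ on some level with probability at least $\theta^2/2$. The first such level is a stopping time. For each $y\in F$, the vertices $o$ and $(y,0)$ lie in one component of $G$ with positive probability. To see this, open two paths from them up to a first common vertex $z$, close the other edges leaving these paths below $z$, and require $z\in\fK$. Hence there is $c>0$ such that, for all $a,b$ on a common level,
\begin{equation}\label{unif}
\P(a,b\mbox{ are vertices of one component of }G)\ge c.
\end{equation}
If the leaders of $a$ and $b$ on level $n$ are in $\fK$, they are ancestors of $a$ and $b$. So, on $\{a,b\in\fK\}$, the bound \eqref{unif} also holds conditionally on the edges below level $n$, for every $n$. By L\'evy's zero-one law, $a$ and $b$ are connected almost surely on this event. Any two vertices of $G$ have ancestors on a common level, so $G$ is connected.

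Suppose next that the kernel is transient, and let $\Gamma$ be the Green function of the $\mu$-walk. It is bounded and tends to $0$ at infinity. In independent configurations conditioned as above,
$$\bar\P(E_a\cap E_b'\ne\emptyset)\le\sum_y\Gamma\big(y-(a-b)\big)\chi(y)\longrightarrow0\quad\mbox{as }|a-b|\to\infty.$$
Take $k$ vertices far apart on level $0$. In $k$ independent configurations, with probability at least $\theta^k/2$, their searches reach every level and remain disjoint. By the observation and a decreasing limit in $n$, this also holds in one configuration. Then $G$ has at least $k$ components. The number of components is almost surely constant by ergodicity, so it is infinite. \QED

{\it Proof of Theorem~\ref{tree} (ii).} Let $J$ be the set of vertices with infinite branches. The mother of a vertex of $J$ is in $J$. Since degrees are finite, each vertex of $J$ also has a daughter in $J$. By translation invariance, the mean number of daughters of $o$ in $J$ equals $\P(o\in J)$. Hence $M$ is almost surely injective on $J$.

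Suppose that $\P(o\in J)>0$. By ergodicity, there are distinct $a,b\in J$ on level $0$. There are paths, not necessarily open, from $a$ and $b$ to a common vertex $z_0$, and hence to every $z_0+(0,2k)$ with $k\ge0$. One of these vertices, say $z$ on level $n$, is in $\fK$. Take two such paths to $z$ that agree after they first meet, and open their edges. Close all other edges leaving their vertices on levels $0,\dots,n-1$, and all other edges entering their vertices on levels $1,\dots,n-1$.

After this change, $a,b\in\fK$ and $M^n(a)=M^n(b)=z$. No vertex has been added to $\fK$ on level $0$, and so none has been added below it. Every path of $G$ that ended at $a$ or $b$ is therefore still a path of $G$. Thus $a,b\in J$, and $M$ is not injective on $J$. Only finitely many edges were changed, and such changes preserve null sets. This is a contradiction. \QED

{\it Proof of Theorem~\ref{tree} (iii).} Suppose that no $M^n(u)$, $n\ge1$, has a younger sister. Descend from $M(u)$, always to the youngest daughter. By (ii), we reach a daughterless vertex $v$ such that neither $v$ nor any of its ancestors has a younger sister. A component contains at most one such vertex, since two of them would descend from different sisters. Let every vertex of such a component send unit mass to its vertex $v$. The mean mass sent by $o$ is at most $1$, and it equals the mean mass received by $o$. But $v$ receives infinite mass, so almost surely there is no such $v$. \QED

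\section{Proof of Theorem~\ref{first}.}

We begin with two lemmas valid in every dimension. Fix $R$ so large that Proposition~\ref{exp} applies and the vectors $(x,1)$ with $p_x>0$, $|x|\le R$ generate $\fL$. Edges of length at most $R$ are {\em short}, and the others are {\em long}. Let $\fK^R$ be the set of vertices whose cluster of short edges is infinite, and let $\theta_R=\P(o\in\fK^R)>0$. For a fixed vertex $v$ on a positive level, define
$$A_v=\{o\to v\mbox{ by short edges},\ v\in\fK^R\},\qquad \Delta=C_o\setminus C_v.$$
Constants may depend on $v$. Every open path from $o$ to a vertex of $\Delta$ lies in $\Delta$.

\begin{lemma}\label{red} If, for every $v$, the set $\Delta$ is almost surely finite on $A_v$, then the infinite cluster is unique.
\end{lemma}

{\bf Proof.} Let $a,b$ be on the same level. With positive probability, some fixed lower vertex $u$ is joined to both by short open paths. On this event, $C_a\setminus C_b\subset C_u\setminus C_b$ is finite if $b\in\fK^R$. The event is independent of the edges above the level of $a$ and $b$. So $C_a\setminus C_b$ is almost surely finite on $\{b\in\fK^R\}$.

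Now let $a,b\in\fK$ be arbitrary. By L\'evy's zero-one law, $C_b$ contains a vertex $b'\in\fK^R$ above the level of $a$. Apply the first paragraph to $b'$ and to each of the finitely many vertices of $C_a$ on its level. It shows that $C_a\setminus C_b\subset C_a\setminus C_{b'}$ is finite. \QED

The next lemma says that, on average, $\Delta$ is no larger than a surface. The restart in its proof is of the kind used for essential hitting times in \cite{GM}.

\begin{lemma}\label{mass} For $1\le N\le r$, we have $\E\big(|\Delta\cap(B_r\times[0,N])|;\ A_v\big)\le Cr^d$.
\end{lemma}

{\bf Proof.} We choose candidates in the short cluster of $o$. The first is on the level of $v$, and is $v$ itself whenever possible. If the short cluster of a candidate is finite, the next candidate is chosen, by a fixed rule, on the first level that this cluster fails to reach. Under $\P_R=\P(\cdot\mid o\in\fK^R)$, let $v^*$ be the candidate that lies in $\fK^R$. By \eqref{e3}, its level has an exponential tail. Since only short edges are used, $\E_R|v^*|<\infty$.

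Whether $w$ is a candidate is determined below the level of $w$. So, under $\P_R$, the set $C_{v^*}-v^*$ is independent of $v^*$ and has the law of $C_o$. Put $f(z)=\P_R(z\in C_o)$ and $Q=B_r\times[0,N]$. Since $C_{v^*}\subset C_o$ and $0\le f\le1$,
$$\E_R|(C_o\setminus C_{v^*})\cap Q|=\E_R\sum_{z\in Q}\big(f(z)-f(z-v^*)\big)\le\E_R|Q\setminus(Q-v^*)|\le Cr^d.$$
On $A_v$, we have $o\in\fK^R$ and $v^*=v$. \QED

{\it Proof of Theorem~\ref{first}.} Let $Q_k=[-k,k]\times[0,k]$, and let $\Delta_k\subset\Delta$ be the set reached from $o$ by open paths in $Q_k\setminus C_v$. Let $W_k$ be the sum of the probabilities of all edges from $\Delta_k$ to the complement of $Q_k$. An edge with step $x$ leaves at most $|x|+1$ of the boxes $Q_k$. Therefore
$$\sum_{k=N+1}^{2N}W_k\le|\Delta\cap Q_{2N}|\sum_x(|x|+1)p_x.$$
By Lemma~\ref{mass} and Fatou's lemma, $\liminf_kW_k<\infty$ almost surely on $A_v$.

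Let ${\cal G}_k$ be generated by $C_v$, the edges leaving its vertices, and the edges inside $Q_k$. The cluster $C_v$ is determined by the edges leaving its own vertices. So, given ${\cal G}_k$, the edges counted in $W_k$ are independent with their original probabilities. If they are all closed, then $\Delta=\Delta_k$. Hence
$$\P(|\Delta|<\infty\mid{\cal G}_k)\ge e^{-CW_k}.$$
By L\'evy's zero-one law, $\Delta$ is almost surely finite on $A_v$, and Lemma~\ref{red} applies. \QED

\section{Proof of Theorem~\ref{sharp}.}

Under \eqref{power}, $\fL=\Z^{d+1}$ and $H(\ell)\le C\ell^{d-s}$ for all $\ell>0$. Enlarge $R$ so that \eqref{power} holds for all long edges. We give an edge with step $x$ a Poisson number of {\em marks}, with mean $-\log(1-p_x)\ge p_x$, and declare it open when it is marked.

The state of a long edge is independent of $A_v$ and of the edges below its tail. So Lemma~\ref{mass} gives, for $N\le r$ and $\ell\ge R$,
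\begin{equation}\label{long}
\P\big(A_v,\mbox{ an open edge longer than }\ell\mbox{ has its tail in }\Delta\cap(B_r\times[0,N])\big)\le Cr^d\ell^{d-s}.
\end{equation}
For part (i), we show that $\Delta$ must move fast to escape $C_v$, and that \eqref{long} prevents this. Call a sequence of pairs $(r,N)$ {\em absorbing} if, along it,
$$\P(A_v,\ \Delta\mbox{ meets level }N,\ \Delta\mbox{ does not leave }B_r\mbox{ by level }N)\to0.$$

\begin{lemma}\label{core} (a) If $2d<s<2d+1$ and $1<\alpha<1/(s-2d)$, there is an absorbing sequence with $r=\lceil t^\alpha\rceil$ and $N\le Ct$, $t\to\infty$.

(b) If $s=2d$, there is an absorbing sequence $(r_j,N_j)$ with $N_j\le6\cdot2^j$ and
$$\log_2r_j^d=\tfrac14j^2-\tfrac35j\log_2j+O(j).$$
\end{lemma}

{\bf Proof.} Color the marks on long edges red or blue by fair coins. An edge is {\em red} if it is short and open, or if it carries a red mark. Let $J=[a,b]$ be an interval of integers. Say that $u$ is $(J,r,\delta)$-{\em good} if, for each $n\in J$, at least $\delta r^d$ vertices $n$ levels above $u$ are reached from $u$ by red paths within spatial distance $r$ of $u$. Reversing time defines {\em backward good}, which has the same probability. For $1\le w\le b-a$, let $J'=[2a+1+w,\,2b+1-w]$.

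Suppose that $u$ is good, $z$ is backward good, their positions differ by at most $r'$, where $r'\ge r$, and their levels differ by an element of $J'$. This element has at least $w$ representations $n+1+n'$ with $n,n'\in J$. So, for large $r$, at least $w\delta^2r^{2d}/2$ long edges of length at most $3r'$ would each connect $u$ to $z$. The mean number of marks of either color on them is at least
\begin{equation}\label{link}
c_1\delta^2wr^{2d}(r')^{-s}.
\end{equation}

We claim that if $\P(o\mbox{ is good})\ge q$, $r'\ge20r$, and \eqref{link} is at least $1$, then
\begin{equation}\label{step}
\P\big(o\mbox{ is }(J,r,\delta)\mbox{-good but not }(J',r',q/4)\mbox{-good}\big)\le Cbr^de^{-cq^2r'/r}.
\end{equation}
Condition on the edges inside $B_r\times\Z$, and suppose that $o$ is good. Fix $n\in J'$. There are at least $(r')^d$ vertices $z=(x,n)$ with $5r\le|x|\le r'-r$. With probability at least $q/2$, such a $z$ is backward good and one of its connecting edges is red. This event depends only on edges whose heads have positions in $x+B_r$. So the events are independent within each residue class of $x$ modulo $2r+1$, and each class has at least $cr'/r$ members. Hoeffding's inequality, summed over the classes and over $n$, gives \eqref{step}.

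Put $q=\theta_R/2$. By \eqref{e1}, there is $\delta\in(0,q/4]$ such that
$$\P\big(o\in\fK^R,\ o\mbox{ is not }([t,2t],2Rt,\delta)\mbox{-good}\big)\le Ce^{-ct}.$$
We iterate \eqref{step} from here. In each case we also define a {\em test}, which predicts goodness from a few levels.

In case (a), choose $1=\alpha_0<\dots<\alpha_k=\alpha$ with $s\alpha_{i+1}<1+2d\alpha_i$. Apply \eqref{step} $k$ times, with $w=\lfloor t/2\rfloor$ and radii $\lceil t^{\alpha_i}\rceil$, $i\ge1$. A vertex passes the test if its short cluster lasts for $\lceil\sqrt t\,\rceil$ levels.

In case (b), start with $t=2^{j_0}$ for a large $j_0$. Pass from $(J_j,r_j)$ to $(J_{j+1},r_{j+1})$ using
$$w_j=\lfloor2^jj^{-6/5}\rfloor,\qquad r_{j+1}=r_j\big\lfloor(c_1\delta^2w_j)^{1/(2d)}\big\rfloor.$$
Then $r_j$ has the stated size. Since $\sum j^{-6/5}<\infty$, the interval $J_j\subset[2^j,3\cdot2^j)$ has length at least $2^{j-1}$. The error \eqref{step} at stage $j$ is at most $\exp(-2^{cj})$, so the probability of being good stays above $q$. The test for stage $j$ is goodness at stage $\lceil j/2\rceil$.

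In both cases we have a sequence of parameters $J=[a,b]$ and $r$, with
$$b\to\infty,\quad b-a\ge cb,\quad r/b\to\infty,\quad \log r\le C\log^2b,\quad br^{2d-s}\ge b^c.$$
The test uses at most $C\sqrt b$ levels and is passed with probability at least $q$. By \eqref{e3} and \eqref{step}, the probability of passing without being good is at most $\exp(-b^c)$. Let $N=a+b+1$. With probability tending to $1$, every vertex of $B_r\times[0,N]$ that passes the test is good, and likewise backward.

Test vertices of the short cluster of $v$ in $\lceil b^{1/4}\rceil$ consecutive slabs of height $\lceil C\sqrt b\,\rceil$. On $A_v$, with probability tending to $1$, this finds a good $u\in C_v\cap(B_r\times[0,Cb^{3/4}])$. For $z\in B_r\times\{N\}$, proceed downward in the same way, testing in each slab a vertex with position in $B_r$ that leads to $z$. The probability that these vertices all exist and all fail is at most $(1-q)^{b^{1/4}}$.

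By a union bound, with probability tending to $1$, every such $z$ that is reached from level $0$ inside $B_r\times\Z$ is reached from a backward good $z'\in B_r\times[N-Cb^{3/4},N]$. Goodness does not involve the blue marks. Apply \eqref{link} to them, with $w=\lfloor(b-a)/2\rfloor$ and $r'=2r$, and take a union bound over all pairs $u,z'$. With probability tending to $1$, every such pair is connected. Then $v\to u\to z'\to z$, so $z\notin\Delta$. \QED

When $s=2d$, we also need an upper bound on $V(t)=\E|\xi_t|$.

\begin{lemma}\label{upper} Let $s=2d$. For a large constant $\lambda$, we have $V(t)\le CF(t)$, where
$$\log_2F(t)=\tfrac14u^2-\tfrac14u\log_2(u+2)+\lambda u,\qquad u=\log_2(t+1).$$
\end{lemma}

{\bf Proof.} Let $\lambda\ge1$, so that $F$ is increasing and $F(0)=1$. The constants below do not depend on $\lambda$. Put $n=t+1$ and $\nu=\frac u2-\frac14\log_2(u+2)$. For $1\le i\le n$ and $a=\log_2(n/i)\le u$, differentiation in $u$ gives
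$$\log_2\big(F(i-1)/F(t)\big)\le-a(\lambda+\nu-a/4-1).$$
Hence $F(i-1)\le CF(t)(i/n)^{\lambda+u/5}$ for all $i$, and $F(i-1)\le CF(t)(i/n)^{\lambda+\nu}$ for $i\ge2^{-10}n$. We deduce that
\begin{align}
\sum_{m+m'=t-1}F(m)F(m')&\le C4^{-\lambda}F(t)^2,\label{two}\\
\prod_{l=1}^kF(m_l)&\le\big(Ck^{-\lambda}n^{-(\log_2k)/5}F(t)\big)^k\quad\mbox{if }\sum_l(m_l+1)=n.\label{many}
\end{align}
The inequality of arithmetic and geometric means gives \eqref{many}. In \eqref{two}, put $i=m+1$. A term with $\min(i,n-i)<2^{-10}n$ is at most $C4^{-\lambda}F(t)^2n^{-2}$. The other terms sum to at most $C4^{-\lambda}F(t)^2$ times
$$4^{-\nu}\sum_i\big(1-(1-2i/n)^2\big)^\nu\le\frac{\sqrt{u+2}}{n}\cdot\frac{Cn}{\sqrt\nu}\le C.$$

We prove by induction on $t$ that
\begin{equation}\label{twopt}
\P(o\to(x,t))\le F(t)^2|x|^{-2d}\quad\mbox{for }x\ne0.
\end{equation}
Summing the minimum of this bound and $1$ gives $V(t)\le CF(t)$. The case $t=0$ is trivial, and we may assume $|x|^d>F(t)$. Let $k=8^{d+1}$ and $\ell=|x|/(8k)$. By \eqref{two}, the paths with an edge of length at least $\ell$ contribute at most
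$$C|x|^{-2d}\sum_{m+m'=t-1}V(m)V(m')\le C4^{-\lambda}F(t)^2|x|^{-2d}.$$

Any other path crosses in turn the shells $\{8l\ell\le|y|\le(8l+1)\ell\}$, $1\le l<k$. Each crossing contains an edge of length at least $\ell/t$ whose ends are within $\ell$ of the shell. These $k-1$ edges cut the path into $k$ pieces, each with displacement at least $\ell$. The pieces and the edges occupy different levels, so they are independent. Fix the durations $m_1,\dots,m_k$ of the pieces. Sum over the edges and over the displacements of the first $k-1$ pieces, using \eqref{twopt} for each piece. The result is at most
$$C\,(t/\ell)^{d(k-1)}\,\ell^{-d(k-1)}\,\ell^{-2d}\prod_lF(m_l)^2.$$
There are at most $n^k$ choices of durations. By \eqref{many} and the choice of $k$, these paths contribute at most $Ck^{-2k\lambda}(F(t)/|x|^d)^{2k}$. For large $\lambda$, the two contributions give \eqref{twopt}. \QED

{\it Proof of Theorem~\ref{sharp} (i).} If $\Delta$ misses a positive level, it is finite. By Lemma~\ref{red}, it is thus enough to show, along some absorbing sequence, that
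\begin{equation}\label{slow}
\P(A_v,\ \Delta\mbox{ leaves }B_r\mbox{ by level }N)\to0.
\end{equation}

{\em Case 1: $s=2d$.} Take $(r,N)=(r_j,N_j)$ from Lemma~\ref{core}, and put
$$t=\lfloor2^jj^{-3/4}\rfloor,\qquad m=\lfloor j/(2\log_2j)\rfloor,\qquad \rho_i=2^{-j}j^{2i}r\quad(0\le i\le m).$$
For large $j$, we have $N\le\rho_0$, $\rho_m\le r$ and $mt>N$. We discard two events.

The first is that, for some $i<m$, an open edge longer than $\rho_{i+1}/4$ has its tail in $\Delta\cap(B_{2\rho_i}\times[0,N])$. By \eqref{long}, its intersection with $A_v$ has probability at most $Cmj^{-2d}\to0$.

The second is that, for some $i<m$, an open edge of length at least $\rho_i/t$ has its tail in $B_{2\rho_i}\times[0,N]$, and an open path from its head covers distance $\rho_0$ in at most $t$ steps. The mean number of open edges of this kind is at most $CmNt^d$. The path from the head needs an edge of length at least $\rho_0/t$, which has probability at most $CtF(t)(t/\rho_0)^d$ by Lemma~\ref{upper}. Since $\log_2F(t)=\frac14j^2-\frac58j\log_2j+O(j)$, the second event has probability at most
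$$2^{Cj}F(t)r^{-d}=2^{-\frac1{40}j\log_2j+O(j)}\to0.$$

Outside these events, consider an open path from $o$ in $\Delta$, up to level $N$. Suppose that it first leaves $B_{\rho_{i+1}}$ fewer than $t$ steps after it first leaves $B_{\rho_i}$. While going from $B_{\rho_i}$ out of $B_{2\rho_i}$, it uses an edge of length at least $\rho_i/t$. As the first event fails, the head of this edge has position in $B_{\rho_{i+1}/2}$. The rest of the path then realizes the second event, which is impossible. So the path needs at least $mt>N$ steps to leave $B_r$, and \eqref{slow} follows.

{\em Case 2: $\kappa=s-2d\in(0,1)$.} Fix $\beta\in(d/(s-d),1)$, and let $\ell=r^\beta$. By \eqref{long}, we need only consider paths with no edge longer than $\ell$. We use a renormalization like that of \cite{Be}. Let $P(\rho,t)$ be the probability that such an open path leads from $B_\rho\times[0,t]$ out of $B_{2\rho}\times\Z$ in at most $t$ steps. For integers $D\ge40$ and $1\le m\le D/20$, we claim that
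\begin{equation}\label{ren}
P(D\rho,mt)\le C(D)\big(P(\rho,t)^2+t\rho^{-\kappa}{\bf 1}_{\{\rho<\ell\}}\big).
\end{equation}
The second term accounts for an edge with length in $(\rho,\ell]$ and tail in $B_{2D\rho}\times[0,2mt]$. Suppose that there is none. For $0\le l<\lfloor D/10\rfloor$, take the first position of the path with norm at least $(D+10l)\rho$. It lies in $y_l+B_\rho$ for some $y_l\in\rho\Z^d$. The boxes $y_l+B_{2\rho}$ are disjoint, and the path leaves each before it reaches the next selected position. At least two of these exits take at most $t$ steps. They give two independent translates, by $\rho\Z^d\times t\Z$, of the event defining $P(\rho,t)$. This proves \eqref{ren}.

Choose $\ep>0$ with $\kappa'=\beta(\kappa-\ep)+(1-\beta)(1-\ep)>\kappa$. Then choose $D$ so large that
$$m_1=\lfloor D^\kappa\rfloor\ge D^{\kappa-\ep},\qquad m_2=\lfloor D/20\rfloor\ge\max(m_1,D^{1-\ep}).$$
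Let $\rho_k=D^k\rho_0$ and $t_0=1$. Put $t_{k+1}=m_1t_k$ if $\rho_k<\ell$, and $t_{k+1}=m_2t_k$ otherwise. Write $P_k=P(\rho_k,t_k)$. We have $P_0\le C\rho_0^{-\kappa}$, and $t_k\rho_k^{-\kappa}\le\rho_0^{-\kappa}$ while $\rho_k<\ell$. If $\rho_0$ is a large constant, \eqref{ren} gives $P_k\le1/(2C(D))$ for all $k$, and $P_{k+1}\le P_k/2$ once $\rho_k\ge\ell$.

For the last $k$ with $2\rho_k\le r$, we thus have $t_k\ge cr^{\kappa'}$, and $P_k\to0$ as $r\to\infty$. In Lemma~\ref{core}, take $\alpha\in(1/\kappa',1/\kappa)$. Then $N\le Cr^{1/\alpha}\le t_k$ for large $r$, and \eqref{slow} follows. \QED

For part (ii), we show that a large set of vertices outside a given cluster keeps founding colonies beyond its reach. Let $Z_n=\sum_{m\le n}|\xi_m|$. For large $\rho$, set aside on each edge with length in $(\rho,2\rho]$ an independent Poisson number of its marks, with mean $c\rho^{-s}$. Call these {\em $\rho$-marks}.

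\begin{lemma}\label{seed} Let $S$ and $E$ be finite sets of vertices with $|E|\le\rho^d/8$. Take the $\rho$-marks on the edges leaving $S$, and an independent translation-invariant bond percolation in which $\P(Z_n\ge\ell)\ge q$. Let $U$ be the set reached from the heads of the marks by open paths of at most $n$ steps that avoid $E$. With $m=q|S|\rho^{d-s}$,
$$\P\big(|U|\ge\min(\rho^d/8,\ c\ell m)\big)\ge1-e^{-cm}.$$
\end{lemma}

{\bf Proof.} The number of marks is Poisson with mean at least $c|S|\rho^{d-s}$. Given their tails, their steps are independent and uniform on a set of size at least $\rho^d$. Explore from the heads in turn, avoiding $E$ and the set $U'$ of vertices found earlier. Each exploration uses unexamined edges. So we may generate it from a fresh cluster of $o$, translated to the head.

With probability at least $q$, that cluster has $\lceil\ell\rceil$ vertices within $n$ levels. Fix a path to each of them. A path has one vertex per level, so its translate meets $E\cup U'$ with probability at most $|E\cup U'|\rho^{-d}$. This is at most $1/4$ while $|U'|\le\rho^d/8$. By Markov's inequality, each such exploration adds at least $\ell/2$ vertices with conditional probability at least $q/2$. The lower tail bound for the Poisson distribution completes the proof. \QED

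{\it Proof of Theorem~\ref{sharp} (ii).} Put $\gamma=2d/s\in(1,2)$ and $n_j=2^j-1$, so that $n_{j+1}=2n_j+1$. Define
$$\beta=\inf\Big\{b:\sum_j\P\big(Z_{n_j}>\exp(b\gamma^j)\big)<\infty\Big\}.$$

{\em Step 1: $\beta<\infty$.} A path from $o$ that leaves $B_\rho$ in $n$ steps has an edge longer than $\rho/n$. Hence, for $\rho\ge1$,
$$V(n)\le C\rho^d+C(\rho/n)^{d-s}\sum_{m+m'=n-1}V(m)V(m').$$
Let $f=\log\max(V,1)$, let $h=\max_{m+m'=n-1}(f(m)+f(m'))$, and take $\rho=ne^{h/s}$. We get $f(n)\le C\log(n+1)+\gamma h/2$, with $f(0)=0$. On iterating, there are at most $2^i$ arguments at depth $i$, and their sum is at most $n$. By concavity of the logarithm,
$$f(n)\le C\sum_{i\ge0}\gamma^i\log(1+2^{-i}n)\le C\gamma^j\quad\mbox{for }n\le2^j.$$
Markov's inequality gives $\beta<\infty$.

{\em Step 2: $\beta>0$.} Let $q=\theta_R/2$. For a small $c'>0$ and a large $j_0$, put $\ell_{j_0}=2^{j_0}$, $\ell_{j+1}=c'\ell_j^\gamma$ and $\rho_j=\ell_j^{2/s}$. Then $\ell_j\ge\exp(c\gamma^j)$ and $\rho_{j+1}\ge2\rho_j$. Let $q_j$ be the probability that $Z_{n_j}\ge\ell_j$ in the model restricted to edges of length at most $\rho_j$. We have $q_{j_0}\ge2q$.

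Suppose that $q_j\ge q$. Explore the restricted cluster up to level $n_j$, edge by edge, until $\lceil\ell_j\rceil$ vertices are found. If this succeeds, apply Lemma~\ref{seed} to the restricted model, with $\rho=\rho_j$ and with both $S$ and $E$ equal to the set found. Here $m\ge q\ell_j^{\gamma-1}$, so
$$q_{j+1}\ge q_j-\exp(-cq\ell_j^{\gamma-1}).$$
Thus $q_j\ge q$ for all $j\ge j_0$, and $\beta>0$.

{\em Step 3: $\beta$ is also a lower growth rate.} We claim that, for each $\ep\in(0,\beta)$, there is $q>0$ with
\begin{equation}\label{typ}
\P\big(Z_{n_j}\ge\exp((\beta-\ep)\gamma^j)\big)\ge q\quad\mbox{for all large }j.
\end{equation}
Let $b=\beta-\ep/2$. There are arbitrarily large $j_1$ with $\P(Z_{n_{j_1}}>\exp(b\gamma^{j_1}))\ge j_1^{-2}$. Put $q=j_1^{-2}/2$, $\ell_{j_1}=2^{-j_1}\exp(b\gamma^{j_1})$ and $\ell_{j+1}=4^{-j}\ell_j^\gamma$. For large $j_1$, we have $\ell_j\ge\exp((\beta-\ep)\gamma^j)$ for all $j\ge j_1$.

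Let $q_j$ now be the probability that $|\xi_t|\ge\ell_j$ for some $t\le n_j$. Then $q_{j_1}\ge2q$. If $q_j\ge q$, apply Lemma~\ref{seed} at the first such $t$, with $S=\xi_t$, $E=\emptyset$, $n=n_j$ and $\rho=\ell_j^{2/s}$. It gives at least $2^j\ell_{j+1}$ vertices on $2^j$ levels, none above $n_{j+1}$. So the recursion of Step 2 holds for these $q_j$ too, and \eqref{typ} follows.

{\em Step 4: escape from a given cluster.} Let $B$ be a finite set on level $0$. Fix $y\in((2-\gamma)\beta,\beta)$. For small $\ep>0$, the number $z=y-(2-\gamma)(\beta+2\ep)$ satisfies
$$z>0\quad\mbox{and}\quad z+\beta-\ep>\gamma y.$$
Put $\rho_j^d=\exp((\beta+2\ep)\gamma^{j+1})$, and let $E_j$ be the part of $C_B$ up to level $n_{j+1}$. By the definition of $\beta$, the probability that $|E_j|\le\rho_j^d/8$ for all $j\ge j_2$ tends to $1$ as $j_2\to\infty$. Condition on such a $C_B$ and on the edges leaving its vertices. All other edges keep their original law.

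Let $A$ be a finite set on level $0$, disjoint from $B$, with $|A|\ge\exp(y\gamma^{j_2})$. Say that stage $j$ holds if $C_A\setminus C_B$ has at least $\exp(y\gamma^j)$ vertices on some level $t\le n_j$. Stage $j_2$ holds. If stage $j$ holds, apply Lemma~\ref{seed} to these vertices on the first such level. Use $E=E_j$, $\rho=\rho_j$, $n=n_j$, and $\ell,q$ from \eqref{typ}. Then $m\ge q\exp(z\gamma^j)$ and, for large $j$,
$$\min(\rho_j^d/8,\ c\ell m)\ge2^j\exp(y\gamma^{j+1}).$$
The set $U$ lies in $C_A\setminus C_B$, on $2^j$ levels. So stage $j+1$ holds, except with probability at most $\exp(-cq\,e^{z\gamma^j})$.

These errors are summable, so $\P(|C_A\setminus C_B|=\infty)\to1$ as $j_2\to\infty$. Hence, almost surely, for every finite $B$ on level $0$ there is a vertex $a$ on level $0$ with $C_a\setminus C_B$ infinite. Choosing vertices inductively gives infinitely many infinite clusters, no two of which are related by $\asymp$. \QED

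\end{document}
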